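# How large can the sieve be in quantum tomography?

Claude

*Autonomous unpublished manuscript*

**Abstract.** In quantum homodyne tomography the state of a light beam is commonly estimated by maximizing the likelihood of $n$ observations over density matrices of dimension $N$. Artiles, Gill and Guţă proved consistency for $N=o(\sqrt{n/\log n})$, under an approximation hypothesis on the state. We show that, for every state and every sequence $N\to\infty$, this estimator is consistent if and only if $N=o(n^2)$. This holds for the density matrix in trace norm and for the Wigner function in supremum norm. We also determine, up to constants and for all $N$, its maximal Hellinger risk over states with a bounded photon number moment of any order. For suitable $N$ this is the minimax risk, and a data-driven version attains it on all these classes at once.

## 1. Introduction

A homodyne detector measures a randomly chosen quadrature of a pulse of light. From $n$ such measurements on identically prepared pulses one wants to recover the state, an infinite positive matrix $\rho$ of trace one. The likelihood is unbounded on the set of all states. It is therefore maximized over the $N\times N$ matrices, which describe states with fewer than $N$ photons. The result is the sieve maximum likelihood (SML) estimator, and the experimenter has to choose $N$.

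Artiles, Gill and Guţă (2005), continuing Gill and Guţă (2003), proved consistency theorems for a linear estimator and for the SML estimator. This paper improves the second. They bounded the bracketing entropy of the sieve and applied the general theory of Wong and Shen (1995) and van de Geer (2000). This gives a Hellinger error of order $N\sqrt{\log n/n}$ plus an approximation error in $\chi^2$-distance. Consistency follows if $N=o(\sqrt{n/\log n})$ and the $\chi^2$ error is assumed to tend to zero. They left open the physical meaning of that assumption, the optimal rates, and adaptation.

The closest later work is Kahn (2009), who obtained a Hellinger oracle inequality for a penalized version, again by entropy methods. Most other results concern linear or thresholded estimators of the matrix (Aubry et al., 2009; Alquier et al., 2013; Gandhari et al., 2024) or of the Wigner function (Guţă and Artiles, 2007; Butucea et al., 2007). Mele et al. (2024) treat moment constraints with general measurements. Kaji (2026) weakens the likelihood ratio conditions of general sieve theory while retaining bracketing entropy. We know of no earlier result that locates the limit of consistency of the SML estimator.

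Our main result, Theorem 2, locates it without any assumption on the state: **if $N\to\infty$, the SML estimator is consistent exactly when $N=o(n^2)$.** The model may thus have almost $n^4$ real parameters. The threshold has a simple interpretation. A state of dimension $N$ can produce a peak of height about $\sqrt N$ in the density of the data. If its unit trace is shared among $n$ observations, the peaks have height $\sqrt N/n$. Overfitting sets in when this is no longer small.

We then determine the rates. For states with mean photon number at most $E$, where $1\le E\le n$, the maximal squared Hellinger risk of the SML estimator has exact order

$$
\min\Big\{1,\ \frac EN+\sqrt{\frac En\log\frac{en}{E}}+\Big(\frac{EN}{n^2}\Big)^{1/3}\Big\}.
$$

The middle term, including its logarithm, is the minimax risk. For fixed $E$, balancing the entropy bound $N^2\log n/n$ against $1/N$ would give only $(\log n/n)^{1/3}$. Theorem 4 covers moments of every order.

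The proofs use no entropy bounds. We write the square root of a homodyne density as an average of absolute values of linear functions of a Gaussian vector. This reduces a supremum over matrices to a supremum over vectors. A volume argument based on concavity handles the low photon numbers.

Several ingredients are borrowed. The bounded likelihood ratio used below is standard for convex models (van de Geer, 2000), and robustness in Hellinger distance is familiar from $\rho$-estimation (Baraud and Birgé, 2018). Dimension bounds without logarithms are known for exp-concave losses (Koren and Levy, 2015). Our minimax lower bound, like that of Haah et al. (2017), controls the information in a random low rank state by a $\chi^2$-distance.

Section 2 describes the model and the facts needed about number states. Section 3 proves the consistency theorem, Section 4 gives the rates, and Section 5 lists what remains open.

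## 2. Physical background

### 2.1. The statistical problem

A state is a positive operator of trace one on $L^2(\mathbb R)$. We write it as a matrix in the orthonormal basis of Hermite functions $\psi_0,\psi_1,\dots$. The projection $\mathbf P_k$ onto $\psi_k$ is the state with $k$ photons.

With ideal detectors, the observations $Y_\ell=(X_\ell,\Phi_\ell)$ are independent with law $P_\rho$. Its density with respect to $d\mu=dx\,d\phi/\pi$ on $\mathbb R\times[0,\pi]$ is

$$
p_\rho(x,\phi)=\sum_{j,k}\rho_{j,k}\psi_j(x)\psi_k(x)e^{-i(j-k)\phi}.
$$

More precisely, if $\rho$ has eigenvalues $r_i$ and eigenvectors $\chi_i$, then $p_\rho=\sum_i r_i|U_\phi\chi_i(x)|^2$, where $U_\phi\psi_k=e^{-ik\phi}\psi_k$. The operator $U_{\pi/2}$ is the Fourier transform and $U_\pi$ is reflection.

Let $\mathcal Q(N)$ be the set of states supported on the span of $\psi_0,\dots,\psi_{N-1}$. For $\tau\in\mathcal Q(N)$ and $y=(x,\phi)$,

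$$
p_\tau(y)=\langle v(y),\tau v(y)\rangle,\qquad v(y)=\big(\psi_k(x)e^{ik\phi}\big)_{k<N},\qquad \|v(y)\|^2=K_N(x):=\sum_{k<N}\psi_k(x)^2. \tag{1}
$$

The SML estimator $\bar\rho_N$ is any measurable maximizer of $\sum_{\ell\le n}\log p_\tau(Y_\ell)$ over $\mathcal Q(N)$. We write

$$
h(\tau,\rho)^2=\int(\sqrt{p_\tau}-\sqrt{p_\rho})^2\,d\mu
$$

for the squared Hellinger distance, which is convex in $\tau$. The trace and Hilbert–Schmidt norms are $\|\cdot\|_1$ and $\|\cdot\|_2$. The constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, are positive and absolute unless stated otherwise.

If $f\ge0$ is an even function of $x$, we may average over $\phi\in[0,2\pi]$ and use Parseval's identity to get

$$
P_\rho f=\sum_k\rho_{k,k}\int f\psi_k^2\,dx. \tag{2}
$$

For $0\le f\le1$, the triangle inequality in $L^2(f\,d\mu)$ gives

$$
\big|\sqrt{P_\tau f}-\sqrt{P_\rho f}\big|\le h(\tau,\rho). \tag{3}
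$$

The approximation error of the sieve satisfies

$$
a_N(\rho):=\min_{\sigma\in\mathcal Q(N)}h(\sigma,\rho)^2\le2\sum_{k\ge N}\rho_{k,k}. \tag{4}
$$

To see this, call the last sum $b$ and assume $b<1$, the other case being trivial. Let $T$ be $(1-b)^{-1/2}$ times the projection onto the first $N$ basis vectors. Then $T\rho T\in\mathcal Q(N)$, and the triangle inequality gives $h(T\rho T,\rho)^2\le\operatorname{Tr}\rho(\mathbf 1-T)^2=b+(1-\sqrt{1-b})^2\le2b$.

Finally, *for a sequence of states and a limit which is a state, convergence in $h$, in $\|\cdot\|_1$, in $\|\cdot\|_2$ and entry by entry are equivalent.* This is shown in Section 3.2 of Artiles et al. (2005). Indeed $h^2\le\|\tau-\rho\|_1$, each entry is the expectation of a bounded pattern function, and entrywise convergence implies trace norm convergence by the matrix form of Scheffé's lemma.

### 2.2. Number states

The identities for Hermite and Laguerre functions used here are classical (Szegő, 1975).

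**Lemma 1.**

(a) $\psi_{k-1}(x)^2+\psi_k(x)^2\asymp k^{-1/2}$ for $k\ge1$ and $x^2\le k$.

(b) $\int_{|x|\le R}\psi_k^2\,dx\le CR/\sqrt{k+1}$ for all $R>0$.

(c) $K_N\le C\sqrt N$ everywhere, and $K_N(x)\ge c\sqrt N$ for $x^2\le N$.

(d) $\psi_k^2\le C(k+1)N^{-1/2}K_N$ everywhere, for $k<N$.

(e) $\int x^{2j}\psi_k^2\,dx\le(2k+2j)^j$ for integers $j\ge1$.

*Proof.* Put $e_k=(\psi_k')^2+(2k+1-x^2)\psi_k^2$. From $\psi_k''=(x^2-2k-1)\psi_k$ we get

$$
e_k'=-2x\psi_k^2,\qquad \Big(\frac{e_k}{2k+1-x^2}\Big)'=\frac{2x(\psi_k')^2}{(2k+1-x^2)^2}.
$$

Thus $e_k\le e_k(0)$ everywhere, and $e_k\ge e_k(0)/2$ for $x^2\le k$. The formulas $\psi_{2j}(0)^2=\pi^{-1/2}4^{-j}\binom{2j}{j}$ and $\psi_k'=\sqrt{2k}\,\psi_{k-1}-x\psi_k$ give $e_k(0)\asymp\sqrt{k+1}$. The second formula and the Christoffel–Darboux identity give

$$
e_k-\psi_k^2=2k(\psi_{k-1}^2+\psi_k^2)-2\sqrt{2k}\,x\,\psi_{k-1}\psi_k=2K_k.
$$

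For $x^2\le k$ it follows that $e_k\asymp k(\psi_{k-1}^2+\psi_k^2)\asymp K_k$. This proves (a) and (c). Part (b) follows from (a) if $R^2\le k+1$, and is trivial otherwise.

For $x^2\le N$, part (d) follows from (c) and $\psi_k^2\le K_{k+1}$. For $x^2>N$ and $k\le N-2$, the recurrence

$$
x\psi_k=\sqrt{(k+1)/2}\,\psi_{k+1}+\sqrt{k/2}\,\psi_{k-1}
$$

gives $N\psi_k^2\le(k+1)K_N$. The case $k=N-1$ is trivial. The recurrence also shows that multiplication by $x$ maps the span of $\psi_0,\dots,\psi_l$ into that of $\psi_0,\dots,\psi_{l+1}$ with norm at most $\sqrt{2l+2}$. This gives (e). ∎

The next lemma is needed only for the minimax lower bounds.

**Lemma 2.** For complex numbers $\theta_{j,k}$ with $m\le j<2m$ and $3m\le k<4m$, put

$$
L_\theta(x,\phi)=\operatorname{Re}\sum_{j,k}\theta_{j,k}\psi_j(x)\psi_k(x)e^{-i(k-j)\phi}.
$$

Then $\int L_\theta^2\,d\mu\le m^{-1/2}\sum|\theta_{j,k}|^2$.

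*Proof.* We bound the complex sum. Terms with different values of $d=k-j$ are orthogonal in $L^2(\mu)$. This follows from parity in $x$ if the values differ by an odd number, and from integration in $\phi$ otherwise. So fix $d>m$.

The integral $\int\psi_j\psi_{j+d}e^{-itx}dx$ equals $(-i)^dl_j(t)$, where, in terms of Laguerre polynomials,

$$
l_j(t)=\sqrt{j!/(j+d)!}\;(t/\sqrt2)^d\,e^{-t^2/4}L_j^{(d)}(t^2/2).
$$

These functions are orthonormal in $L^2((0,\infty),t\,dt)$ and satisfy

$$
-l_j''-l_j'/t+(d^2/t^2+t^2/4)\,l_j=(2j+d+1)\,l_j.
$$

Let $l=\sum_j\theta_{j,j+d}l_j$ and $b=\sum_j|\theta_{j,j+d}|^2$. The eigenvalues involved are at most $6m$, so integration by parts gives $d^2\int_0^\infty|l|^2t^{-1}dt\le6mb$. By Cauchy–Schwarz, $\int_0^\infty|l|^2dt\le b\sqrt{6m}/d$. Plancherel's theorem now bounds the contribution of $d$ by $b\sqrt{6m}/(\pi d)\le b\,m^{-1/2}$. ∎

## 3. Density matrix estimation

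In this section $\rho$ is an arbitrary state. We write $P=P_\rho$ and $p=p_\rho$, and $P_n$ is the empirical distribution.

### 3.1. Sieve maximum likelihood estimation

We begin with the likelihood equations (Hradil, 1997). The vacuum $\mathbf P_0$ has a positive density, so $\bar\rho=\bar\rho_N$ has positive density at each observation. Differentiating the log-likelihood from $\bar\rho$ towards $\sigma$ gives

$$
P_n(p_\sigma/p_{\bar\rho})\le1\qquad\text{for all }\sigma\in\mathcal Q(N). \tag{5}
$$

By (1), the matrix $\Gamma=P_n(vv^*/p_{\bar\rho})$ satisfies $0\le\Gamma\le\mathbf 1$. Each of its $n$ summands therefore has norm at most one, that is,

$$
p_{\bar\rho}(Y_\ell)\ge K_N(X_\ell)/n,\qquad \ell=1,\dots,n. \tag{6}
$$

Since $\operatorname{Tr}\bar\rho\,\Gamma=1$, the matrix $\Gamma$ is the identity on the range of $\bar\rho$. Hence $\bar\rho\le\Gamma$. Together with (6) and Lemma 1(d), this gives, for every sample,

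$$
\bar\rho_{k,k}\le C(k+1)\,n/\sqrt N. \tag{7}
$$

To compare $\tau$ with the true state we use $g_\tau=(p_\tau-p)/(p_\tau+p)$. This function lies in $[-1,1]$ and is concave in $\tau$. The integral $\Delta=\int(p_\tau-p)^2/(p_\tau+p)\,d\mu$ lies between $h^2$ and $2h^2$. Also $Pg_\tau=-\Delta/2$ and $Pg_\tau^2\le\Delta$. Thus

$$
Pg_\tau\le-\tfrac12h(\tau,\rho)^2,\qquad Pg_\tau^2\le2h(\tau,\rho)^2. \tag{8}
$$

Besides symmetrization, we use two standard results. Both are stated for countable index sets, and they extend to ours by continuity.

- *Contraction* (Ledoux and Talagrand, 1991; in this form, Meir and Zhang, 2003). Let $\epsilon_\ell$ be independent random signs and let $\varphi_\ell:\mathbb R\to\mathbb R$ be $L$-Lipschitz. For real functions $a_\ell$ and $b$ of an index $w$,
$$
\mathbb E\sup_w\Big[\sum_\ell\epsilon_\ell\varphi_\ell(a_\ell(w))+b(w)\Big]\le\mathbb E\sup_w\Big[L\sum_\ell\epsilon_\ell a_\ell(w)+b(w)\Big].
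$$
- *Talagrand's inequality* (Bousquet, 2002). Let $Z=\sup_g(P_n-P)g$ over a class with $|g|\le1$ and $Pg^2\le b^2$. With probability at least $1-e^{-t}$, we have $Z\le2\mathbb EZ+C(b\sqrt{t/n}+t/n)$.

Choose $\delta>0$, an integer $M\ge0$, and an even Borel function $f:\mathbb R\to[0,1]$. For a Borel set $S$ of outcomes define

$$
\lambda_k=\delta^2+\int f\psi_k^2\,dx,\qquad V(S)=\sum_{M\le k<N}\frac1{\lambda_k}\int_S\psi_k^2\,d\mu. \tag{9}
$$

The quantity $M^2+V(S)$ will replace the dimension of the sieve.

**Proposition 1.** Suppose $Pf\le\delta^2$ and $t>0$. With probability at least $1-4e^{-t}$, every $\tau\in\mathcal Q(N)$ with $h(\tau,\rho)\le\delta$ satisfies

$$
\nu(\tau):=(P_n-P)(g_\tau1_S)\le\frac{\delta^2}4+C\delta\sqrt{\frac{V(S)}n}+C\,\frac{M^2+t}n.
$$

*Proof.* Let $\mathcal K$ be the compact convex set of these $\tau$. We may assume that it is nonempty and that $M\le N$. By (2) and (3),

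$$
\sum_k\lambda_k\tau_{k,k}=\delta^2+P_\tau f\le5\delta^2\qquad(\tau\in\mathcal K). \tag{10}
$$

Let $\mathcal A$ be the set of upper left $M\times M$ blocks of elements of $\mathcal K$. For $\alpha\in\mathcal A$, let $\mathcal K_\alpha$ consist of the elements with block $\alpha$.

*Step 1: a fixed block.* Put $u_\ell=(1_S\,v/\sqrt p)(Y_\ell)$. The map $z\mapsto(z^2-1)/(z^2+1)$ is 2-Lipschitz. Symmetrization and contraction therefore give, for either sign,

$$
\mathbb E\sup_{\mathcal K_\alpha}(\pm\nu)\le\frac4n\,\mathbb E\sup_{\tau\in\mathcal K_\alpha}\sum_\ell\epsilon_\ell\langle u_\ell,\tau u_\ell\rangle^{1/2}.
$$

If $\xi$ is a circular complex Gaussian vector with covariance $\tau$, then

$$
\langle u,\tau u\rangle^{1/2}=\sqrt\pi\;\mathbb E_\xi|\operatorname{Re}\langle u,\xi\rangle|.
$$

Split $\xi=(\xi',\xi'')$ into its first $M$ coordinates and the rest. The law of $\xi'$ is the same for all $\tau\in\mathcal K_\alpha$. For $\eta>0$ and $z\in\mathbb C^M$ put

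$$
H(z)=\sup_{w\in\mathbb C^{N-M}}\Big[\sum_\ell\epsilon_\ell|\operatorname{Re}\langle u_\ell,(z,w)\rangle|-\eta\sum_{k\ge M}\lambda_k|w_k|^2\Big].
$$

Taking $w=\xi''$ and using (10), we get for all $\tau\in\mathcal K_\alpha$

$$
\sum_\ell\epsilon_\ell\langle u_\ell,\tau u_\ell\rangle^{1/2}\le\sqrt\pi\,\big(\mathbb E_{\xi'}H(\xi')+5\eta\delta^2\big).
$$

The right side does not depend on $\tau$. For fixed $z$, contraction removes the absolute values in $H(z)$. The part linear in $z$ then has mean zero, and maximizing over $w$ gives

$$
\mathbb EH(z)\le\frac1{4\eta}\sum_{k\ge M}\frac1{\lambda_k}\,\mathbb E\Big|\sum_\ell\epsilon_\ell u_{\ell,k}\Big|^2\le\frac{nV(S)}{4\eta}.
$$

Optimizing in $\eta$ yields $\mathbb E\sup_{\mathcal K_\alpha}(\pm\nu)\le16\delta\sqrt{V(S)/n}$.

Put $\gamma=1/64$ and $t'=t+M^2\log64$. By (8) and Talagrand's inequality,

$$
\mathbb P\Big(\sup_{\mathcal K_\alpha}|\nu|>z_0\Big)\le2e^{-t}\gamma^{M^2},\qquad z_0=C\Big(\delta\sqrt{V(S)/n}+\delta\sqrt{t'/n}+t'/n\Big).
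$$

*Step 2: all blocks.* Call $\alpha$ bad if $\sup_{\mathcal K_\alpha}|\nu|>z_0$. This supremum is upper semicontinuous in $(\alpha,u_1,\dots,u_n)$ once the indicators $1_S(Y_\ell)$ are fixed, so it is jointly measurable.

Give the convex set $\mathcal A$ normalized Lebesgue measure in its affine hull, whose dimension is at most $M^2$. By Fubini's theorem and Markov's inequality, with probability at least $1-4e^{-t}$ the bad set has measure less than $\gamma^{M^2}/2$. Assume that this event occurs.

Let $\tau\in\mathcal K$ have block $\alpha_0$. The bad $\alpha$ have measure less than $1/2$. By scaling, so do the $\alpha$ for which $(1-\gamma)\alpha_0+\gamma\alpha$ is bad. Hence there is $\sigma\in\mathcal K$ such that, with $\tau'=(1-\gamma)\tau+\gamma\sigma$, both $|\nu(\sigma)|$ and $|\nu(\tau')|$ are at most $z_0$.

Put $G=g_{\tau'}-(1-\gamma)g_\tau-\gamma g_\sigma$, $A=1+p_\tau/p$ and $B=1+p_\sigma/p$. Then

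$$
0\le G=\frac{2\gamma(1-\gamma)(A-B)^2}{AB\,((1-\gamma)A+\gamma B)}\le2\gamma\,\frac{(\sqrt{p_\tau}-\sqrt{p_\sigma})^2}{p},
$$

because $(\sqrt{A-1}+\sqrt{B-1})^2\le AB$. Thus $PG\le2\gamma h(\tau,\sigma)^2\le8\gamma\delta^2$, and

$$
(1-\gamma)\nu(\tau)=\nu(\tau')-\gamma\nu(\sigma)-(P_n-P)(G1_S)\le2z_0+\delta^2/8.
$$

The claim follows on bounding the multiple of $\delta\sqrt{t'/n}$ by $\delta^2/10+Ct'/n$. ∎

Combining this with (5) gives a finite sample bound. It involves only the Hellinger approximation error, which tends to zero for every state by (4).

**Theorem 1.** There is an absolute constant $C_1\ge2$ with the following property. Let $S=\{(x,\phi):f(x)<1\}$, and suppose that

$$
\delta^2\ge C_1\Big(a_N(\rho)+Pf+\frac{M^2+V(S)}n\Big). \tag{11}
$$

Then $\mathbb P\big(h(\bar\rho_N,\rho)\ge\delta\big)\le5\exp(-n\delta^2/C_1)$.

*Proof.* Let $\sigma$ attain $a=a_N(\rho)$. Define the bounded functions

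$$
b=\min\big(2,\sqrt{p_\sigma/p}\big),\qquad \omega=\tfrac12\big((2-b)^2-1\big).
$$

Since $\int(2\sqrt p-\sqrt{p_\sigma})^2d\mu=1+2a$, we have $P\omega\le a$. Since $|\omega|\le\frac32|1-\sqrt{p_\sigma/p}|$, we have $P\omega^2\le\frac94a$. Also $P(S^c)\le Pf$.

Put $t=n\delta^2/C_1$. By Bernstein's inequality, with probability at least $1-e^{-t}$,

$$
P_n\omega+P_n(S^c)+P(S^c)\le C(a+Pf+t/n).
$$

Assume this and the conclusion of Proposition 1.

Suppose $h(\bar\rho_N,\rho)\ge\delta$. As $a<\delta^2$, some $\tau\ne\sigma$ on the segment from $\sigma$ to $\bar\rho_N$ has $h(\tau,\rho)=\delta$. By (5) and convexity, $P_n(p_\sigma/p_\tau)\le1$.

For $u>0$, Cauchy–Schwarz gives $4/(1+u)\le(2-b)^2+b^2/u$. With $u=p_\tau/p$ this yields $g_\tau\ge-\omega+\frac12(1-p_\sigma/p_\tau)$, and hence $P_ng_\tau\ge-P_n\omega$. By (8) and (11),

$$
\frac{\delta^2}2\le(P_n-P)g_\tau+P_n\omega\le\nu(\tau)+P_n(S^c)+P(S^c)+P_n\omega\le\delta^2\Big(\frac14+\frac C{\sqrt{C_1}}\Big).
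$$

This is impossible if $C_1$ is large enough. ∎

Proposition 1 also detects overfitting. By (6), the fitted density is too large at observations where the true density is small, and this forces the estimator away from $\rho$.

**Proposition 2.**

(a) There is an absolute constant $C_2$ with the following property. Suppose that $Pf\le\delta^2$, that $p\le K_N/(3n)$ on $S$, and that

$$
P(S)\ge C_2\Big(\delta^2+\delta\sqrt{V(S)/n}+M^2/n\Big). \tag{12}
$$

Then $\mathbb P\big(h(\bar\rho_N,\rho)\le\delta\big)\le5\exp(-nP(S)/C_2)$.

(b) There is $C_0=C_0(\rho)\ge1$ such that $h(\bar\rho_N,\rho)^2\ge1/8$ for every sample, whenever $N\ge C_0n^2$.

*Proof.* (a) By Chernoff's bound, $P_n(S)\ge P(S)/2$ except with probability $e^{-nP(S)/8}$. Assume this, and the conclusion of Proposition 1 with $t=nP(S)/C_2$. By (6), $g_{\bar\rho}\ge1/2$ at each observation in $S$. If $h(\bar\rho,\rho)\le\delta$, then (8), Cauchy–Schwarz and (12) give

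$$
\frac{P(S)}4\le P_n(g_{\bar\rho}1_S)\le\delta\sqrt{2P(S)}+\nu(\bar\rho)\le\frac{C\,P(S)}{\sqrt{C_2}}.
$$

This is impossible for large $C_2$.

(b) Choose $R$ with $P(|X|\le R)\ge1/2$. By (2), (7) and Lemma 1(b), for every integer $k_0\ge1$,

$$
P_{\bar\rho}(|X|\le R)\le Ck_0^2\,n/\sqrt N+CR/\sqrt{k_0}.
$$

Taking first $k_0$ and then $C_0$ large makes this at most $1/8$. Now apply (3). ∎

### 3.2. The range of consistency

We can now prove the main result. Its first part is uniform in $N$, so it also covers dimensions chosen from the data.

**Theorem 2.** Let $\rho$ be any state.

(a) If $N_1(n)\le N_2(n)$, $N_1(n)\to\infty$ and $N_2(n)=o(n^2)$, then

$$
\max_{N_1(n)\le N\le N_2(n)}\|\bar\rho_N-\rho\|_1\to0\qquad\text{almost surely}.
$$

(b) For every $b>0$ there is $\delta>0$ such that

$$
\liminf_{n\to\infty}\ \inf_{N\ge bn^2}h(\bar\rho_N,\rho)\ge\delta\qquad\text{almost surely}.
$$

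Consequently, if $N(n)\to\infty$, then $\bar\rho_{N(n)}$ is consistent if and only if $N(n)=o(n^2)$. Consistency may be understood almost surely or in probability, and in any of $h$, $\|\cdot\|_1$ and $\|\cdot\|_2$.

*Proof.* (a) Fix $\delta>0$. Choose $R$ with $P(|X|>R)\le\delta^2/(2C_1)$, and take $f=1_{\{|x|>R\}}$ and $M=0$. By Lemma 1(c),

$$
V(S)\le\delta^{-2}\int_{|x|\le R}K_N\,dx\le C\delta^{-2}R\sqrt{N_2(n)}=o(n).
$$

By (4), $a_N(\rho)\to0$ uniformly over the range of $N$. So (11) holds throughout the range for large $n$.

By Theorem 1, the probability that $h(\bar\rho_N,\rho)\ge\delta$ for some $N$ in the range is then at most $5n^2e^{-n\delta^2/C_1}$. The Borel–Cantelli lemma gives almost sure convergence in $h$, uniformly over the range. The equivalence recalled in Section 2.1 turns this into convergence in trace norm.

(b) By Proposition 2(b), we need only consider $bn^2\le N\le C_0n^2$. By Lemma 1(c), there is $z>0$, depending only on $b$, such that $K_N(x)/(3n)\ge z$ for $x^2\le N$.

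We claim that $P(p\le z)>0$. Otherwise, for almost every $\phi$, the probability density $p(\cdot,\phi)$ would vanish outside a set of measure at most $1/z$. Let $\chi$ be an eigenvector of $\rho$ with positive eigenvalue. For some $\phi<\pi/2$, both $U_\phi\chi$ and its Fourier transform $U_{\phi+\pi/2}\chi$ would then vanish outside sets of finite measure. By the theorem of Benedicks (1985), only the zero function has this property. This proves the claim.

Choose $R'$ such that $S=\{|x|\le R',\ p\le z\}$ has $P(S)>0$. For large $n$ we have $p\le K_N/(3n)$ on $S$.

Given $\delta$, take $f=1_{\{|x|>R\}}$ with $Pf\le\delta^2$. By Lemma 1(b) there is $M$, independent of $n$, such that $\lambda_k\ge1/2$ for $k\ge M$. Then

$$
V(S)\le2\int_SK_N\,d\mu\le CR'\sqrt{C_0}\;n.
$$

This bound does not involve $\delta$. So (12) holds if $\delta$ is small enough and then $n$ is large enough. Proposition 2(a), a union bound over $N\le C_0n^2$, and the Borel–Cantelli lemma prove (b).

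For the last assertion, (a) gives sufficiency. If $N(n)\ne o(n^2)$, then (b) applies along a subsequence. Convergence in probability would give almost sure convergence along a further subsequence, which is a contradiction. ∎

When $N/n^2\to\infty$, inequality (7) says more: every entry of $\bar\rho_N$ tends to zero, whatever the data.

### 3.3. Wigner function estimation

The Wigner function $W_\rho$ is estimated by $W_{\bar\rho_N}$. Section 3.3 of Artiles et al. (2005) records that

$$
\|W_\tau-W_\rho\|_2^2=\frac1{2\pi}\|\tau-\rho\|_2^2,\qquad\|W_\tau-W_\rho\|_\infty\le\frac1\pi\|\tau-\rho\|_1.
$$

**Corollary 1.** Let $\rho$ be any state and let $N(n)\to\infty$. In each of the norms $\|\cdot\|_2$ and $\|\cdot\|_\infty$, $W_{\bar\rho_{N(n)}}\to W_\rho$ almost surely if and only if $N(n)=o(n^2)$.

*Proof.* By the isometry, each matrix entry is the integral of the Wigner function against a Schwartz function. So convergence in either norm implies entrywise convergence. Conversely, trace norm convergence implies convergence in both norms. Apply Theorem 2. ∎

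## 4. Rates of convergence

### 4.1. States with a bounded number of photons

Our minimax lower bounds come from one construction. It places a weight $w$ on a random state with about $m$ photons, and measures the error on

$$
S_m=\{(x,\phi):\sqrt m/2<|x|\le\sqrt m\},\qquad\mu(S_m)=\sqrt m.
$$

**Lemma 3.** Let $m\ge2$ be even, $0<w\le1$, $A\ge1$ and $n\ge1$. There is a random state $\tau_\theta\in\mathcal Q(4m)$ with the following property. Let $\rho_0\ge0$ have trace $1-w$ and satisfy $\int_{S_m}p_{\rho_0}d\mu\le Aw$. Let $\hat q$ be any density estimator based on $n$ observations from $p_\theta=p_{\rho_0+w\tau_\theta}$. Then

$$
\mathcal R:=\mathbb E\int_{S_m}(\sqrt{\hat q}-\sqrt{p_\theta})^2d\mu\ge c(A)\min\Big\{w,\sqrt{\frac{wm}n},\frac{m^2}n\Big\}. \tag{13}
$$

*Proof.* Choose an even $r\in[2,m]$ and $\gamma\in(0,1]$, and put $\beta=w\gamma^2/r$. For $m\le j<m+r$ and $3m\le k<4m$, let $\theta_{j,k}=(\pm1\pm i)/\sqrt2$, with all signs independent and uniform. Define

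$$
\xi_j=\frac1{\sqrt2}\Big(\psi_j+\frac1{\sqrt m}\sum_k\theta_{j,k}\psi_k\Big),\qquad \sigma_\theta=\frac1r\sum_j\xi_j\xi_j^*,\qquad\tau_\theta=(1-\gamma)\mathbb E\sigma_\theta+\gamma\sigma_\theta.
$$

Write $\bar p=\mathbb Ep_\theta$, and let $\hat\theta$ be the posterior mean of $\theta$.

*Information in the data.* Put $u=m^{-1}\sum_k\psi_k^2$ and $Z_j=m^{-1/2}\sum_k\theta_{j,k}\psi_ke^{-ik\phi}$. The pure state $\xi_j$ has density

$$
\tfrac12(\psi_j^2+|Z_j|^2)+\operatorname{Re}(\psi_je^{ij\phi}Z_j).
$$

The two terms are even and odd in $\theta$, hence uncorrelated. Moreover $\mathbb EZ_j^2=0$, $\mathbb E|Z_j|^2=u$ and $\mathbb E|Z_j|^4\le2u^2$. The variance of this density is therefore at most $\psi_j^2u/2+u^2/4$.

Let $q=\mathbb Ep_{\sigma_\theta}=(2r)^{-1}\sum_j(\psi_j^2+u)$. By independence, $\operatorname{Var}p_\theta\le(w\gamma)^2uq/r$. Since $\bar p\ge wq$ and $\int u\,d\mu=1$,

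$$
\mathbb E\int(\sqrt{p_\theta}-\sqrt{\bar p})^2d\mu\le\mathbb E\int\frac{(p_\theta-\bar p)^2}{\bar p}\,d\mu\le\beta. \tag{14}
$$

Kullback–Leibler divergence is at most $\chi^2$-distance, so the mutual information between $\theta$ and the sample is at most $n\beta$. As the signs are independent, it is at least the sum of their individual mutual informations with the sample. By Pinsker's inequality, each of these is at least half the expected squared posterior mean of the sign. Thus

$$
\mathbb E\sum_{j,k}|\hat\theta_{j,k}|^2\le n\beta. \tag{15}
$$

*Correlation with $L_\theta$.* The odd part of $p_\theta$ is $bL_\theta$, where $b=w\gamma/(r\sqrt m)$. By symmetry, Cauchy–Schwarz and Jensen's inequality, we have pointwise on $S_m$

$$
\mathbb E\big[\sqrt{p_\theta}\,L_\theta\big]=\mathbb E\frac{bL_\theta^2}{\sqrt{p_\theta}+\sqrt{p_{-\theta}}}\ge\frac{b\,(\mathbb E|L_\theta|)^2}{2\sqrt{\bar p}}.
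$$

Khintchine's inequality and Lemma 1(a), applied to consecutive pairs of indices, give on $S_m$

$$
(\mathbb E|L_\theta|)^2\gtrsim\mathbb EL_\theta^2=\tfrac12\sum_j\psi_j^2\sum_k\psi_k^2\gtrsim r.
$$

By Jensen's inequality again, $\int_{S_m}\bar p^{-1/2}d\mu\ge m^{3/4}((A+1)w)^{-1/2}$. So, with $c_A>0$ depending only on $A$,

$$
\mathbb E\int_{S_m}\sqrt{p_\theta}\,L_\theta\,d\mu\ge c_A(\beta r\sqrt m)^{1/2}. \tag{16}
$$

*The risk.* Since $L_{\hat\theta}$ is the posterior mean of $L_\theta$ and has expectation zero, the left side of (16) equals

$$
\mathbb E\int_{S_m}(\sqrt{p_\theta}-\sqrt{\hat q})\,L_{\theta-\hat\theta}\,d\mu+\mathbb E\int_{S_m}(\sqrt{p_\theta}-\sqrt{\bar p})\,L_{\hat\theta}\,d\mu.
$$

We have $\mathbb E\sum|\theta_{j,k}-\hat\theta_{j,k}|^2\le rm$. By Lemma 2, (14) and (15), the last display is at most

$$
(\mathcal R\,r\sqrt m)^{1/2}+(n\beta^2/\sqrt m)^{1/2}.
$$

Choose $\gamma$ so that $\beta=\min\{w/r,\ c_A^2rm/(4n)\}$. The second term is then at most half the right side of (16), so $\mathcal R\ge c_A^2\beta/4$.

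Finally take $r=2$ if $nw\le m$, take $r=m$ if $nw\ge m^3$, and take $r\asymp\sqrt{nw/m}$ in between. This gives (13). ∎

**Theorem 3.** For all $n\ge1$ and $N\ge2$,

$$
\inf_{\hat\rho}\sup_{\rho\in\mathcal Q(N)}\mathbb E\,h(\hat\rho,\rho)^2\asymp\sup_{\rho\in\mathcal Q(N)}\mathbb E\,h(\bar\rho_N,\rho)^2\asymp\min\Big\{1,\sqrt{\frac Nn},\frac{N^2}n\Big\},
$$

where the infimum is over all estimators.

*Proof.* Apply Theorem 1 with $f=0$. For $M=N$ we have $V(S)=0$, and for $M=0$ we have $V(S)=N/\delta^2$. Integrating the two tail bounds and using $h^2\le2$ gives the upper bound.

For $N\ge8$, the lower bound is Lemma 3 with $m=2\lfloor N/8\rfloor$, $w=1$ and $\rho_0=0$. For $2\le N<8$, choose a mixture of $\mathbf P_0$ and $\mathbf P_1$ at squared Hellinger distance $c/n$ from $\mathbf P_0$, and apply Le Cam's two-point bound. ∎

Thus Hellinger consistency uniformly over the sieve requires $N=o(n)$, while consistency at each fixed state persists up to $N=o(n^2)$.

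### 4.2. States with a bounded moment

For $s>0$ and $1\le E\le n$, consider the class

$$
\mathcal M(s,E)=\Big\{\rho:\sum_kk^s\rho_{k,k}\le E^s\Big\}.
$$

The case $s=1$ is a bound on the energy. From now on constants may depend on $s$, but not on $n$, $N$ or $E$. Put

$$
\varepsilon=\varepsilon_s(n,E)=\begin{cases}(E/n)^{s/(s+1)},&s<1,\\[2pt]\big((E/n)\log(en/E)\big)^{1/2},&s=1,\\[2pt](E/n)^{1/2},&s>1,\ n\le E^3,\\[2pt](E^{2s}/n^{s+1})^{1/(s+3)},&s>1,\ n>E^3.\end{cases}
$$

In every case

$$
1/n\le(E/n)^{s/(s+1)}\le\varepsilon\le1. \tag{17}
$$

**Theorem 4.** Let $s>0$ and $1\le E\le n$. Then

$$
\inf_{\hat\rho}\sup_{\rho\in\mathcal M(s,E)}\mathbb E\,h(\hat\rho,\rho)^2\asymp\varepsilon, \tag{18}
$$

and, for every $N\ge1$,

$$
\sup_{\rho\in\mathcal M(s,E)}\mathbb E\,h(\bar\rho_N,\rho)^2\asymp\min\Big\{1,\ \Big(\frac EN\Big)^s+\varepsilon+\Big(\frac{EN}{n^2}\Big)^{s/(2s+1)}\Big\}. \tag{19}
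$$

In particular, the SML estimator with $N\asymp(nE^s)^{1/(s+1)}$ attains the minimax rate.

*Proof.* Write $\kappa=\sqrt N/n$, and let $\zeta=(E\kappa^2)^{s/(2s+1)}$ be the third term in (19).

*Step 1: the upper bounds.* Let $\rho\in\mathcal M(s,E)$ and $\delta^2\ge\varepsilon$. Take

$$
f(x)=\min(1,|x/R|^{2s}),\qquad R^2=C_3E\delta^{-2/s}.
$$

By (2), Lemma 1(e) and Jensen's inequality, $P|X|^{2s}\lesssim E^s$. We can therefore fix $C_3=C_3(s)$ so that $Pf\le\delta^2/(2C_1)$.

Lemma 1(b) gives $\int f\psi_k^2\gtrsim\min\{1,((k+1)/R^2)^s\}$. Hence $\lambda_k\gtrsim1$ if $k+1>R^2$, and $\lambda_k\gtrsim\delta^2(1+((k+1)/E)^s)$ otherwise. For any $R'>0$ and any $S\subset\{|x|\le R'\}$, it follows from (9) and Lemma 1(c) that

$$
V(S)\lesssim R'\sqrt N+\frac T{\delta^2},\qquad T=E\int_{M/E<z<C_3\varepsilon^{-1/s}}\frac{dz}{1+z^s}.
$$

Take $M=0$ in the first three cases of the definition of $\varepsilon$, and $M=\lceil(nE^s)^{1/(s+3)}\rceil$ in the fourth. In the four cases $T$ is at most a constant times

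$$
E\varepsilon^{1-1/s},\qquad E\log(en/E),\qquad E,\qquad E^sM^{1-s},
$$

respectively. Each of these is at most $n\varepsilon^2$. Thus

$$
M^2/n\lesssim\varepsilon,\qquad V(S)/n\lesssim R'\kappa+\varepsilon^2/\delta^2. \tag{20}
$$

In Theorem 1 we can take $R'=R$, and $R\kappa\asymp\delta^2(\zeta/\delta^2)^{1+1/(2s)}$. Also $a_N(\rho)\le2(E/N)^s$ by (4). So (11) holds whenever $\delta^2\ge C((E/N)^s+\varepsilon+\zeta)$.

Integrating the tail bound gives the upper bound in (19). For $N\asymp(nE^s)^{1/(s+1)}$, both $(E/N)^s$ and $\zeta$ have order $(E/n)^{s/(s+1)}$. By (17) this gives the upper bound in (18).

*Step 2: the lower bound in (18) for $s\ne1$.* Put $m_*=(nE^s)^{1/(s+1)}$ if $s<1$, and $m_*=\max\{E,(nE^s)^{1/(s+3)}\}$ if $s>1$. In both cases $m_*\ge E$. Take an even $m\in[m_*,3m_*]$, and set

$$
w=\big(E/(4m)\big)^s,\qquad\rho_0=(1-w)\mathbf P_0.
$$

The states of Lemma 3 then belong to $\mathcal M(s,E)$. The lemma applies with $A=A(s)$, because $\int_{S_m}\psi_0^2d\mu\lesssim m^{-s}\lesssim w$.

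If $s<1$, then $w\asymp m/n\asymp\varepsilon$. If $s>1$ and $n\le E^3$, then $w\asymp1$ and $m\asymp E$. If $s>1$ and $n>E^3$, then $w\asymp m^3/n$ and $m^2/n\asymp\varepsilon$. In each case the minimum in (13) has order $\varepsilon$.

*Step 3: the lower bound in (18) for $s=1$.* Here many scales contribute equally. Let $J\ge1$ be the largest integer with $J\,256^{J-1}\le n/E$, so that $J\asymp\log(en/E)$. Put $m_*=\sqrt{En/J}$, which is at least $16^{J-1}E$.

Choose an even $m_1$ between $4^{1-J}m_*$ and $3\cdot4^{1-J}m_*$. For $1\le i\le J$ put $m_i=4^{i-1}m_1$ and $w_i=E/(4Jm_i)$. Then

$$
\max\{JE,\sqrt{m_*}\}\le m_i\le3m_*. \tag{21}
$$

For any $\tau_i\in\mathcal Q(4m_i)$, the state $(1-\sum_iw_i)\mathbf P_0+\sum_iw_i\tau_i$ belongs to $\mathcal M(1,E)$. By (2) and the fourth moment bound in Lemma 1(e), its components other than $w_i\tau_i$ give $S_{m_i}$ a mass of at most

$$
\sum_{l>i}w_l+\frac C{m_i^2}\Big(1+\sum_{l<i}w_lm_l^2\Big)\le Aw_i,
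$$

with $A$ absolute. Here we used $m_i\ge JE$.

Draw the $\tau_i$ independently as in Lemma 3, and apply that lemma to each $i$ conditionally on the others. By (21), each minimum in (13) is at least $c\sqrt{E/(Jn)}$. The sets $S_{m_i}$ are disjoint, so the Bayes risk is at least $c\sqrt{EJ/n}\asymp\varepsilon$.

This completes (18), and gives the term $\varepsilon$ in the lower bound of (19).

*Step 4: the term $(E/N)^s$.* Let $d=\lceil s\rceil+1$ and $A\ge4+4d$. For $\tau\in\mathcal Q(N)$, identity (2) and Lemma 1(e) with $j=dN$ give

$$
P_\tau(X^2>AN)\le\Big(\frac{2+2d}A\Big)^{dN}\le\Big(\frac{2+2d}{AN}\Big)^d.
$$

By Lemma 1(b) there is an integer $k\ge N$ with $k\asymp AN$ and $\int_{x^2>AN}\psi_k^2\ge1/2$. Put $w=(\min(E,N)/k)^s$ and $\rho=(1-w)\mathbf P_0+w\mathbf P_k$, which belongs to $\mathcal M(s,E)$.

Since $w\gtrsim(AN)^{-s}$, the last display is at most $w/8$ for a large enough $A=A(s)$. On the other hand $P_\rho(X^2>AN)\ge w/2$. By (3), every $\tau\in\mathcal Q(N)$ has $h(\tau,\rho)^2\ge w/8\gtrsim\min\{1,(E/N)^s\}$.

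*Step 5: the term $\zeta$.* It remains to bound the maximal risk below by a multiple of $z=\min(1,\zeta)$. Let $C_0$ be the constant of Proposition 2(b) for the vacuum. If $\kappa^2\ge C_0$, that proposition suffices.

We shall choose constants $B\ge A\ge\sqrt{C_0}$ depending only on $s$. If $z\le B\varepsilon$, then (18) suffices. So assume $\kappa^2<C_0$ and $z>B\varepsilon$. Put

$$
R'=\frac{Az}\kappa,\qquad k=\lfloor R'^2\rfloor,\qquad w=\frac z{A^{2s}},\qquad\rho=(1-w)\mathbf P_0+\frac w2(\mathbf P_{k-1}+\mathbf P_k).
$$

First,

$$
R'^{\,2s+1}=A^{2s+1}\min\{\kappa^{-2s-1},E^s/\kappa\}\ge A^{2s+1}C_0^{-s}/\kappa\ge1,
$$

so $k\ge1$ and $k\asymp R'^2$. Next, $wk^s\le z^{2s+1}\kappa^{-2s}\le E^s$, so $\rho\in\mathcal M(s,E)$. Finally, (17) gives $N/n=(n/E)\zeta^{2+1/s}\ge Bz\ge Az$, so $k\le N$.

Take $S=S_k$. By Lemma 1(a), $P(S)\gtrsim w$, and on $S$

$$
p\lesssim e^{-k/4}+w/\sqrt k\lesssim R'^{\,-2s-1}+w/R'\lesssim A^{-2s-1}\kappa.
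$$

Also $K_N/n\gtrsim\kappa$ on $S$, by Lemma 1(c). These implicit constants do not depend on $A$ or $B$. Fix $A$ so large that $p\le K_N/(3n)$ on $S$.

Now take $\delta^2=z/B\ge\varepsilon$, with $f$ and $M$ as in Step 1. By (20) and (17),

$$
\delta^2+\delta\sqrt{V(S)/n}+M^2/n\lesssim z\sqrt{A/B},\qquad P(S)\gtrsim A^{-2s}z,\qquad nP(S)\gtrsim A^{-2s}B.
$$

For large $B$, Proposition 2(a) applies and gives $\mathbb P(h(\bar\rho_N,\rho)\le\delta)\le1/2$. The risk at $\rho$ is then at least $z/(2B)$. ∎

### 4.3. Adaptive estimation

The optimal dimension depends on $s$ and $E$. A second likelihood maximization removes the need to know them. For $n\ge2$, compute $\bar\rho_N$ from the first $\lceil n/2\rceil$ observations, for $N=1,2,4,\dots,2^{\lceil\log_2n\rceil}$. Let $\tilde\rho$ maximize the likelihood of the remaining observations over the convex hull of these states.

**Corollary 2.** For all $s>0$ and $1\le E\le n$,

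$$
\sup_{\rho\in\mathcal M(s,E)}\mathbb E\,h(\tilde\rho,\rho)^2\asymp\varepsilon_s(n,E).
$$

*Proof.* Consider the proofs of Proposition 1 and Theorem 1 with $M=N$ and $f=0$. They use only that the model is a compact convex set of finite dimensional states, one of which has a positive density. The number $M^2$ enters only as a bound on the dimension of that set.

Conditionally on the first half of the data, these proofs apply to the convex hull, which contains $\mathbf P_0$ and has dimension at most $\lceil\log_2n\rceil$. Hence

$$
\mathbb E\,h(\tilde\rho,\rho)^2\lesssim\min_N\mathbb E\,h(\bar\rho_N,\rho)^2+\frac{\log n}n.
$$

By (17), the last term is $\lesssim\varepsilon$. If $E\le n/2$, one of the available $N$ has order $(nE^s)^{1/(s+1)}$, and Theorem 4 bounds the first term. If $E>n/2$, then $\varepsilon\asymp1$. The lower bound is (18). ∎

## 5. Concluding remarks

For ideal detectors, the range of consistency of the SML estimator is now known for every state, and its maximal Hellinger risk on moment classes is known for every dimension. The following questions are not answered here.

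- *Rates in trace norm.* The threshold in Theorem 2 is sharp in trace norm, but the rates of Section 4 are Hellinger rates. We have not determined whether the SML estimator also has the optimal rate in trace norm.
- *The critical regime.* When $N/n^2$ has a finite positive limit, the estimator is inconsistent. It would be interesting to know whether its entries converge, and to what.
- *Noisy observations.* The Gaussian representation in Proposition 1 uses the rank one form (1) of the measurement. It does not apply directly to detectors with efficiency below one.
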